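\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\p{\epsilon}
\def\ZZ{A_{\mathrm{ZZ}}}

\begin{document}

\title{A Short Proof of Zigzag Optimality for Guessing with an Unreliable Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bob must find Alice's random variable $X$ by trying its values one after another. His only help is a single yes/no answer from an oracle, Carole, who lies with probability $\p$. Ardimanov, Shayevitz and Tamo proved that asking for the parity of the probability rank of $X$ minimizes the expectation of every nondecreasing function of the guessing time. We give a short proof of their theorem. It looks only at the union and the intersection of the two lists of $k$ guesses that Bob prepares, one for each answer, and rests on the fact that half of any $2d$ consecutive integers are odd. A similar count handles multiple-choice questions over a fully symmetric channel.
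\end{abstract}

\section{Introduction and Main Result}\label{sec:intro}

Alice draws a random variable $X$ from $[N]\triangleq\{1,\ldots,N\}$ according to a known distribution $p$, with the symbols labeled so that $p(1)\geq\cdots\geq p(N)$. Bob names symbols one by one until he hits $X$, and the number of symbols he names is his \emph{guessing time}. Before he starts, he may pick a set $A\subseteq[N]$, called a \emph{partition}, and consult Carole on whether it contains $X$. Her reply is
\begin{align}
  Y_A \triangleq \mathbf{1}(X\in A)\oplus V,
\end{align}
where the bit $V$ is independent of $X$ and equals $1$ with probability $\p$. A \emph{strategy} for Bob consists of an ordering of $[N]$ for each of the two replies. Given a cost function $f:[N]\to\mathbb{R}$, we write $G^f_A(X)$ for the minimum of $\mathbb{E}f(T)$ over all strategies, where $T$ is the guessing time.

This game is due to Burin and Shayevitz~\cite{BS}, who conjectured that the \emph{zigzag partition} $\ZZ\triangleq\{x\in[N]: x\text{ odd}\}$ is optimal when $f(k)=k$. Ardimanov, Shayevitz and Tamo established the conjecture in the following stronger form.

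\begin{theorem}[\cite{AST}]\label{thm:main}
For every distribution $p$ as above, every $\p\in[0,1]$ and every nondecreasing $f:[N]\to\mathbb{R}$,
\begin{align}
  G^f_{\ZZ}(X)=\min_{A\subseteq[N]}G^f_A(X).
\end{align}
\end{theorem}

Our contribution is a simpler proof of Theorem~\ref{thm:main}. Suppose that Bob has only $k$ guesses, so that he just needs one list of $k$ symbols for each reply. A symbol that is on both lists is found with certainty. A symbol that is on one list is found, at best, when Carole tells the truth (taking $\p\leq 1/2$). If the lists share $k-d$ symbols, then the most Bob can hope for is to have the $k-d$ likeliest symbols on both lists, and each of the next $2d$ on the list of its truthful reply. This requires a partition that splits these $2d$ consecutive symbols evenly, and zigzag does so for all $k$ and $d$.

After a review of earlier work in Section~\ref{sec:related}, we recall the standard reduction to lists in Section~\ref{sec:lem} and prove the theorem in Section~\ref{sec:main}. These two sections contain the entire proof and use no outside result. Section~\ref{sec:mary} is a supplement on questions with more than two answers, and Section~\ref{sec:discussion} concludes.

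\section{Related Work}\label{sec:related}

The study of guessing time began with Massey~\cite{Massey}, and Arikan~\cite{Arikan} added side information and higher moments. The rule of guessing in order of decreasing posterior probability goes back to these works. It is also well known that succeeding within $k$ guesses amounts to list decoding with lists of size $k$, see e.g.~\cite[Section 3.4]{Merhav}. Lemma~\ref{lem:lists} below combines these two facts with summation by parts, and is not new. For general converse bounds on list decoding of a source sent over a noisy channel, see Kostina and Verd\'u~\cite{KV}.

When the oracle never lies, Bracher, Hof and Lapidoth~\cite[Lemma 5]{BHL} showed that the rank of $X$ modulo $M$ is an optimal $M$-valued hint, and Burin and Shayevitz~\cite[Proposition 1]{BS} described all the optimal binary questions. For a lying oracle and $f(k)=k$, the latter authors expressed the gain from a partition as the weight of a cut in a graph, and deduced that zigzag is within $|1-2\p|/4$ of the optimum.

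The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one~\cite{AST}. It starts by perturbing the $2N$ \emph{posterior terms} $\p p(x)$ and $(1-\p)p(x)$ to make them distinct. Sorting these terms and grouping them in consecutive pairs gives a lower bound on the cost. The authors then characterize the arrangements of the terms that are induced by a partition, and verify their criterion for zigzag by examining three types of pairs. (They also develop a graph coloring argument, which counts the optimal partitions but can be bypassed if one only wants the theorem.) Our argument does not construct the sorted arrangement, and so it needs neither the perturbation, nor the characterization, nor the case analysis. It does share with~\cite{AST} the plan of meeting a bound that is independent of $A$, and our use of parity has a counterpart in their third case, where the terms preceding a pair are counted.

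\section{Definitions and a Basic Lemma}\label{sec:lem}

Negating Carole's reply turns $\p$ into $1-\p$ and does not change $G^f_A(X)$, so in this section and the next we take $\p\leq 1/2$. For $k\in[N]$, let
\begin{align}
  S_A(k)\triangleq\max_{\substack{L_0,L_1\subseteq[N]\\ |L_0|=|L_1|=k}}\Pr(X\in L_{Y_A})
\end{align}
be Bob's best chance of success with $k$ guesses. We call $L_y$ his \emph{list} for the reply $y$.

\begin{lemma}\label{lem:lists}
For every partition $A$ and every nondecreasing $f$,
\begin{align}
  G^f_A(X)=f(N)-\sum_{k=1}^{N-1}\bigl(f(k+1)-f(k)\bigr)S_A(k).
\end{align}
\end{lemma}

\begin{proof}
For any strategy, writing $f(N)-f(T)$ as a telescoping sum gives
\begin{align}
  \mathbb{E}f(T)=f(N)-\sum_{k=1}^{N-1}\bigl(f(k+1)-f(k)\bigr)\Pr(T\leq k),
\end{align}
and the increments of $f$ are nonnegative. If $L_y$ consists of the first $k$ guesses after the reply $y$, then
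\begin{align}
  \Pr(T\leq k)=\sum_y\sum_{x\in L_y}\Pr(X=x,Y_A=y)\leq S_A(k).
\end{align}
Guessing in any nonincreasing order of $\Pr(X=x,Y_A=y)$ maximizes each inner sum, and so gives equality for all $k$ at once.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Lemma~\ref{lem:lists}, it is enough to show that $S_A(k)\leq S_{\ZZ}(k)$ for all $A$ and $k$. Take any two lists $L_0,L_1$ of size $k$ and let $d\triangleq|L_0\setminus L_1|$, so that
\begin{align}
  |L_0\cap L_1|=k-d,\qquad |L_0\cup L_1|=k+d\leq N.
\end{align}
Given $X=x$, Bob succeeds with probability $1$ if $x$ is on both lists, at most $1-\p$ if it is on exactly one, and $0$ if it is on neither. Therefore
\begin{align}
  \Pr(X\in L_{Y_A})
  &\leq \p\Pr(X\in L_0\cap L_1)+(1-\p)\Pr(X\in L_0\cup L_1)\label{eq:first}\\
  &\leq \p\Pr(X\leq k-d)+(1-\p)\Pr(X\leq k+d),\label{eq:second}
\end{align}
where~\eqref{eq:second} holds because $p$ is nonincreasing.

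Now let Bob use the zigzag partition, with the lists
\begin{align}
  L'_y\triangleq\{1,\ldots,k-d\}\cup\{x: k-d<x\leq k+d,\ x\equiv y \ (\mathrm{mod}\ 2)\}.
\end{align}
Both lists have size $k$, since $2d$ consecutive integers include $d$ of each parity. For this partition and these lists, \eqref{eq:first} is an equality, because a symbol that is on just one list is on the list of its truthful reply. So is~\eqref{eq:second}, because the intersection is $\{1,\ldots,k-d\}$ and the union is $\{1,\ldots,k+d\}$. Hence $S_{\ZZ}(k)$ is at least the right-hand side of~\eqref{eq:second}, and thus at least $\Pr(X\in L_{Y_A})$. Maximizing over $L_0,L_1$ proves the theorem.\qed

\begin{example}
Let $N=6$ and $k=3$, and suppose that Bob uses some partition with the lists $L_0=\{1,2,6\}$ and $L_1=\{3,4,6\}$. Here $d=2$, and the proof offers him the zigzag partition with $L'_0=\{1,2,4\}$ and $L'_1=\{1,3,5\}$ instead. He then always finds the symbol $1$, and finds the symbols $2,\ldots,5$ whenever Carole is truthful.
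\end{example}

Since the lists $L'_y$ are available for every $d$ with $0\leq d\leq\min\{k,N-k\}$, the proof also identifies the distribution function of the optimal guessing time.

\begin{corollary}\label{cor:formula}
For $\p\leq 1/2$ and every $k\in[N]$,
\begin{align}
  S_{\ZZ}(k)=\max_{0\leq d\leq\min\{k,N-k\}}\bigl[\p\Pr(X\leq k-d)+(1-\p)\Pr(X\leq k+d)\bigr].
\end{align}
\end{corollary}

\section{Multiple-choice questions}\label{sec:mary}

Suppose next that a question is a map $q:[N]\to\mathbb{Z}_M$, where $M\geq2$. Given $X$, Carole's reply $Y_q$ equals $q(X)$ with probability $1-\p$, and each of the other values with probability $\p/(M-1)$. Here $\p\in[0,1]$ is arbitrary. The following result is stated in the closing discussion of~\cite{AST} as an extension of the binary case. We show how it follows from a count of list entries. All congruences below are modulo $M$, and $[0]\triangleq\emptyset$.

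\begin{theorem}[\cite{AST}]
For every nondecreasing $f$, the question $q(x)=x\bmod M$ attains the minimum of $\mathbb{E}f(T)$ over all questions and strategies.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:lists} works for any number of replies. It therefore suffices to match the success probability of an arbitrary question $q$ with arbitrary lists $\{L_y\}_{y\in\mathbb{Z}_M}$ of size $k$. Among the $Mk$ pairs $(x,y)$ with $x\in L_y$, let $r$ be the number of truthful ones, meaning those with $y=q(x)$. Write the number of remaining pairs as
\begin{align}\label{eq:division}
  Mk-r=(M-1)s+t,\qquad 0\leq t<M-1.
\end{align}
A symbol occurs in at most one truthful pair and in at most $M-1$ others. Hence $r,s\leq N$, with $s<N$ if $t>0$, and since $p$ is nonincreasing,
\begin{align}\label{eq:mary}
  \Pr(X\in L_{Y_q})\leq(1-\p)\Pr(X\leq r)+\p\Pr(X\leq s)+\frac{\p\,t}{M-1}\,p(s+1),
\end{align}
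where the last term is omitted if $t=0$.

With the question $x\bmod M$, the lists
\begin{align}
  L'_y\triangleq\{x\in[r]:x\equiv y\}\cup\{x\in[s]:x\not\equiv y\}
\end{align}
earn exactly the first two terms of~\eqref{eq:mary}. To find their sizes, let $n_y(m)$ count the integers in $[m]$ that are congruent to $y$. By~\eqref{eq:division} we have $(r+t)-s=M(k-s)$, so $n_y(r+t)-n_y(s)=k-s$, and
\begin{align}
  |L'_y|=n_y(r)+s-n_y(s)=k-\bigl(n_y(r+t)-n_y(r)\bigr).
\end{align}
Thus the $t$ lists with $y\equiv r+1,\ldots,r+t$ have size $k-1$, and the rest have size $k$. The symbol $s+1\equiv r+t+1$ is congruent to none of these $t$ values of $y$, so it is on none of the short lists. Adding it to each of them brings all sizes to $k$ and earns the last term of~\eqref{eq:mary}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof explains why a single question serves all distributions, noise levels and costs. For a budget of $k$ guesses, $p$ and $\p$ affect only the best choice of the integer $d$, which is the number of guesses that Bob stakes on Carole's honesty. The cost $f$ affects only the weight given to each budget. The partition merely has to bisect the resulting intervals of even length, and zigzag bisects all such intervals.

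The maximum in Corollary~\ref{cor:formula} is the sum of the $2k$ largest posterior terms, so substituting it in Lemma~\ref{lem:lists} recovers the optimal cost found in~\cite{AST}. Note also that~\eqref{eq:first} uses nothing about the reply except that neither of its values has conditional probability above $1-\p$ given $X$. The noisy zigzag reply is therefore at least as good as any binary hint with this property, including the reply to a randomized question.

The enumeration of the optimal partitions and the NP-hardness results for $M\geq3$ in~\cite{AST} are separate from Theorem~\ref{thm:main}, and we have not revisited them here.

\end{document}
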